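\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}

\title{On the number of unit-area triangles in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the upper bound in a problem of Erd\H{o}s and Purdy on triangles
of equal area.
(i) Any $n$ points in $\RR^3$ span $O(n^{29/12}\log^{\gamma}n)=O(n^{2.4167})$
triangles of unit area, where $\gamma$ is an absolute constant. The previous
exponent, $17/7\approx 2.4286$, was obtained by Dumitrescu, Sharir, and T\'oth
in 2007.
(ii) Between $n$ points and $N$ circular cylinders there are
$O(n^{25/36}N^{31/36}\log^{\gamma}n+N+n^{9/5})$ incidences in which the
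generator through the point contains no other given point.
The true order of growth in (i) remains open.
\end{abstract}

\section{Introduction}

A recurring question in combinatorial geometry is how often a finite point
set can repeat one value of a geometric quantity. When the quantity is the
distance between two points, this is the unit distance problem of Erd\H{o}s.
For triples of points, the corresponding question concerns the area of the
triangle they span. Upper bounds in both cases usually come from incidence
estimates, which become weaker as the number of parameters of the relevant
curves or surfaces grows. The book of Bra\ss, Moser, and Pach~\cite{bmp}
describes many problems of this kind.

In 1971, Erd\H{o}s and Purdy~\cite{ep} proved that $n$ points in the plane
span $O(n^{5/2})$ triangles of unit area, and found subsets of the integer
lattice with $\Omega(n^2\log\log n)$ triangles of equal area. The exponent in
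the upper bound was lowered to $7/3$ by Pach and Sharir~\cite{ps}, to $44/19$
by Dumitrescu, Sharir, and T\'oth~\cite{dst}, to $9/4+\varepsilon$ by
Apfelbaum and Sharir~\cite{as}, and to $20/9$ by Raz and Sharir~\cite{rs}.

Progress in three-space has been slower. Erd\H{o}s and Purdy~\cite{ep} proved
the bound $O(n^{8/3})$. In 2007, Dumitrescu, Sharir, and T\'oth~\cite{dst}
improved it to $O(n^{17/7}\beta(n))$, where $\beta(n)$ is a very slowly growing
function related to the inverse Ackermann function. To our knowledge, the
exponent $17/7$ has not been improved since. Their proof counts incidences
between points and cylinders: once two vertices $a,b$ are fixed, the third
vertex of a unit-area triangle lies on the cylinder of radius $2/|ab|$ around
the line $ab$.

General bounds obtained later by polynomial partitioning lead to the same
exponent. For $n$ points and $N$ surfaces from an $s$-dimensional family, the
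leading term in the bound of Sharir and Solomon~\cite{ss} is
$n^{2s/(3s-1)}N^{(3s-3)/(3s-1)+\varepsilon}$. Cylinders have $s=5$ parameters,
and for $N=n^2$ this term is $n^{17/7+2\varepsilon}$. Expressed in terms of
surfaces containing $k$ points each, it allows about $n^5/k^7$ cylinders.

\paragraph{Our contribution.}
We prove that $n$ points in $\RR^3$ span $O(n^{29/12}\log^\gamma n)$ unit-area
triangles (Theorem~\ref{thm:main}). This is a polynomial improvement of the
upper bound. It does not determine the maximum, and we give no new lower bound.

The main step replaces $n^5/k^7$ by $n^5/k^{36/5}$, up to a logarithmic
factor, for points that are alone on their generators
(Theorem~\ref{thm:rich}). We show that any $k^{4/5}$ cylinders with $k$ such
points each cover nearly $k^{8/5}$ points, by counting incidences with the
curves that they cut out on one another. A partition of the five-dimensional
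space of cylinders turns this statement about small families into a bound for
all families.

Several ingredients are taken from earlier work. The reduction to cylinders,
and the separate treatment of rich axes and rich generators, follow~\cite{dst}.
Our planar tool is the theorem of Sharir and Zahl~\cite{sz} on cutting
algebraic curves into pseudo-segments. Combining such a cutting with a
partition of the dual space is the scheme used for plane curves
in~\cite{anppss,sz}. In three-space, Zahl~\cite{z} cut the intersection
circles of spheres in order to break the exponent $3/2$ for unit distances.
He cuts curves in space, whereas we work on one surface at a time and need
only the planar theorem.

\paragraph{Organization.}
Section~\ref{sec:tools} states the known results that we use and proves two
lemmas on intersections of cylinders. We bound the number of rich cylinders in
Section~\ref{sec:rich}, and the number of unit-area triangles in
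Section~\ref{sec:unit}. Throughout, $S$ is a set of $n\ge 8$ points in $\RR^3$,
logarithms are in base two, and all implied constants are absolute.

\section{Toolbox}\label{sec:tools}

We need three incidence bounds. The first is a planar theorem, which extends
to $\RR^3$ by a generic projection.

\begin{theorem}[Szemer\'edi and Trotter~\cite{st}]\label{thm:st}
There are $O(n^{2/3}m^{2/3}+n+m)$ incidences between $n$ points and $m$ lines
in $\RR^3$. For $\lambda\ge2$, the number of lines containing at least
$\lambda$ of the points is $O(n^2/\lambda^3+n/\lambda)$. In particular, it is
$O(n^2/\lambda^3)$ if $\lambda\le\sqrt n$.
\end{theorem}

\begin{theorem}[Clarkson et al.~\cite{cegsw}]\label{thm:circles}
There are $O(M^{3/5}N^{4/5}+M+N)$ incidences between $M$ points and $N$
distinct circles in the plane.
\end{theorem}

Sharir and Zahl showed that $L$ algebraic plane curves of bounded degree,
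without common components, can be cut into $O(L^{3/2}\log^{O(1)}L)$ arcs, any
two of which meet at most once. With Sz\'ekely's crossing
argument~\cite{sze}, they deduced the following bound, which we state for
degree at most six.

\begin{theorem}[Sharir and Zahl~\cite{sz}]\label{thm:sz}
There is a constant $\gamma\ge1$ such that the number of incidences between
$k$ points and $L\ge2$ algebraic curves of degree at most six in $\RR^2$, no
two of which share a component, is
$$O\bigl(k^{2/3}L^{2/3}+L^{3/2}\log^\gamma L+k\bigr).$$
\end{theorem}

We fix this constant $\gamma$ for the rest of the paper.

\subsection{Polynomial partitions}

Let $Z(f)$ denote the real zero set of a polynomial $f$ in five variables. The
\emph{cells} of $f$ are the connected components of $\RR^5\setminus Z(f)$.
Part (i) of the next theorem is due to Guth and Katz~\cite{gk}. Part (ii) is
Warren's bound~\cite{w}, and part (iii) follows from the bound of Barone and
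Basu~\cite{bb}; see also~\cite{sota}.

\begin{theorem}\label{thm:partition}
For every set of $N$ points in $\RR^5$ and every integer $t\ge1$, there is a
nonzero polynomial $f$ of degree at most $t$ with the following properties.
\begin{itemize}
\item[\rm(i)] Every cell contains $O(N/t^5)$ of the points.
\item[\rm(ii)] There are $O(t^5)$ cells.
\item[\rm(iii)] For every nonzero polynomial $g$ of degree at most eight,
$Z(g)$ meets $O(t^4)$ cells.
\end{itemize}
\end{theorem}

\subsection{Intersections of cylinders}

A \emph{cylinder} is the set of points at a fixed positive distance from a
line, its \emph{axis}. The lines contained in it are its \emph{generators}.
Two cylinders are \emph{parallel} if their axes have the same direction. Two
distinct parallel cylinders meet in at most two generators, since their
cross-sections are distinct circles. A line that is not parallel to the axis
meets a cylinder in at most two points.

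The main case of the next lemma, that of pairwise nonparallel cylinders,
appears in~\cite{dst}. We include a short proof.

\begin{lemma}\label{lem:three}
If $C_1$ and $C_2$ are distinct cylinders, and neither is parallel to the
cylinder $C_0$, then $C_0\cap C_1\cap C_2$ is finite.
\end{lemma}

\begin{proof}
If $C_1$ and $C_2$ are parallel, they meet in at most two lines, and each of
these meets $C_0$ at most twice. So assume that the unit direction vectors
$u_0,u_1,u_2$ of the three axes are pairwise nonparallel. The quadratic part
of the equation of $C_i$ is $x\cdot x-(x\cdot u_i)^2$.

Suppose that the intersection is infinite. Then the three homogenized
equations define a variety of positive dimension in complex projective
3-space, and this variety meets the plane at infinity. Hence some nonzero
$w\in\CC^3$ satisfies
\begin{equation}\label{eq:inf}
w\cdot w=(w\cdot u_i)^2,\qquad i=0,1,2,
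\end{equation}
where the scalar product is extended bilinearly. After changing the signs of
some of the $u_i$, we have $w\cdot u_0=w\cdot u_1=w\cdot u_2$. Three distinct
points on the unit sphere are not collinear, so $u_1-u_0$ and $u_2-u_0$ are
linearly independent. Thus $w$ is a complex multiple of their cross product,
and we may take $w$ to be real. Now \eqref{eq:inf} is the equality case of the
Cauchy--Schwarz inequality. Every $u_i$ is therefore parallel to $w$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:one}
Let $P$ be a set of $k$ points on a cylinder $C$, no two on the same
generator. If $\G$ is a set of $L\ge2$ cylinders, then
$$\sum_{C'\in\G\setminus\{C\}}|P\cap C'|
=O\bigl(k^{2/3}L^{2/3}+L^{3/2}\log^\gamma L+k\bigr).$$
\end{lemma}

\begin{proof}
A cylinder $C'\ne C$ parallel to $C$ contains at most two points of $P$. These
cylinders contribute at most $2L$, and we discard them.

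Choose Cartesian coordinates in which $C$ is given by $x^2+y^2=\rho^2$ and the
generator $x=-\rho$, $y=0$ avoids $P$. The map
$$(s,z)\longmapsto
\left(\rho\,\frac{1-s^2}{1+s^2},\ \rho\,\frac{2s}{1+s^2},\ z\right)$$
is a bijection from $\RR^2$ onto the rest of $C$, so we may regard $P$ as a
planar set. Substitute this map into the equation of a remaining cylinder $C'$
and multiply by $(1+s^2)^2$. We obtain a polynomial $g_{C'}(s,z)$ of degree at
most six, whose zeros correspond to the points of $C\cap C'$ off the omitted
generator. It is nonzero, because $C'$ contains no generator of $C$.

Factor each $g_{C'}$ into irreducible real polynomials. A factor with finitely
many real zeros has $O(1)$ of them, since its degree is bounded. Such factors
account for $O(L)$ incidences in total. By Lemma~\ref{lem:three}, a factor
with infinitely many real zeros divides $g_{C'}$ for only one cylinder $C'$.
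These factors, taken up to scalar multiples, define at most $6L$ curves without
common components. Theorem~\ref{thm:sz}, applied to these curves and to $P$,
bounds the remaining part of the sum.
\end{proof}

\section{Rich cylinders}\label{sec:rich}

A point $c\in S\cap C$ is \emph{solitary} on the cylinder $C$ if the generator
of $C$ through $c$ contains no other point of $S$. In this case we also call
the incidence $(c,C)$ solitary. A cylinder is \emph{$k$-rich} if at least $k$
points of $S$ are solitary on it.

\begin{theorem}\label{thm:rich}
There is a constant $k_0$ such that, for every integer $k$ with
$k_0\le k\le n$, the number of $k$-rich cylinders is
$$O\left(\frac{n^5\log^{5\gamma}n}{k^{36/5}}+k^{4/5}\right).$$
\end{theorem}

We say that a point \emph{splits} a set of cylinders if it lies on at least
one of them, but not on all. The proof of Theorem~\ref{thm:rich} arranges the
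rich cylinders in groups so that each point splits few groups. The next lemma
shows that every group is nevertheless split by many points. The size of a
group is chosen to balance the first two terms in Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:split}
Let $k\ge k_0$, where $k_0$ is a sufficiently large constant, and let
$L=\lceil k^{4/5}\rceil$. Every set $\G$ of $L$ cylinders, all $k$-rich, is
split by $\Omega(k^{8/5}/\log^\gamma k)$ points of $S$.
\end{lemma}

\begin{proof}
For each $C\in\G$, choose a set $P_C$ of exactly $k$ points that are solitary
on $C$. By Lemma~\ref{lem:one}, there is a number $B=O(k^{6/5}\log^\gamma k)$
such that
\begin{equation}\label{eq:B}
\sum_{C'\in\G\setminus\{C\}}|P_C\cap C'|\le B\qquad\mbox{for every }C\in\G.
\end{equation}
A point of $P_C$ lying on all cylinders of $\G$ contributes $L-1$ to this sum.
There are at most $B/(L-1)=O(k^{2/5}\log^\gamma k)$ such points, which is at
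most $k/2$ if $k_0$ is large enough. Remove them, and let $Q_C$ be the rest of
$P_C$. Every point of $X=\bigcup_{C\in\G}Q_C$ splits $\G$.

For $c\in X$, let $r(c)$ be the number of sets $Q_C$ containing $c$. Then
$\sum_{c\in X}r(c)\ge Lk/2$, while \eqref{eq:B} gives
$$\sum_{c\in X}r(c)^2=\sum_{C\in\G}\sum_{C'\in\G}|Q_C\cap Q_{C'}|\le L(k+B).$$
By the Cauchy--Schwarz inequality,
$$|X|\ge\frac{(Lk/2)^2}{L(k+B)}=\frac{Lk^2}{4(k+B)}
=\Omega\left(\frac{k^{8/5}}{\log^\gamma k}\right).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Let $\C$ be any finite set of $k$-rich cylinders. Put $N=|\C|$ and
$L=\lceil k^{4/5}\rceil$, and let
$$t=\bigl\lfloor\delta\,(N/L)^{1/5}\bigr\rfloor,$$
where $\delta>0$ is a small absolute constant, specified below. If $t=0$, then
$N=O(k^{4/5})$ and we are done. Otherwise
\begin{equation}\label{eq:t}
(\delta/2)^5\,N/L\le t^5\le\delta^5\,N/L.
\end{equation}

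\paragraph{The dual space.}
Choose coordinates so that no cylinder of $\C$ has a horizontal axis. The axis
of $C\in\C$ then passes through a point $(p,q,0)$ and has a direction
$(u,v,1)$. Let $R$ be the square of the radius, and represent $C$ by the point
$C^*=(p,q,u,v,R)\in\RR^5$. For $c\in S$, define
$$F_c(p,q,u,v,R)=\bigl|(c-(p,q,0))\times(u,v,1)\bigr|^2-R\,(u^2+v^2+1).$$
This is a nonconstant polynomial of degree at most four, and $c\in C$ if and
only if $F_c(C^*)=0$.

\paragraph{Perturbation.}
We want few dual points to lie on the zero set of the partitioning polynomial.
To arrange this, we perturb the points and thicken the hypersurfaces $Z(F_c)$,
a device used in range searching~\cite{ams}. Choose $\eta>0$ such that
$|F_c(C^*)|>2\eta$ whenever $c\in S$, $C\in\C$, and $c\notin C$. Put
$g_c=F_c^2-\eta^2$. If a point $z_C$ is sufficiently close to $C^*$, then for
every $c\in S$ we have
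\begin{equation}\label{eq:sign}
g_c(z_C)<0\ \mbox{ if }c\in C,\qquad\qquad g_c(z_C)>0\ \mbox{ if }c\notin C.
\end{equation}

Let $D=\binom{t+5}{5}\le6t^5$ be the number of monomials of degree at most $t$
in five variables. The determinant obtained by evaluating these monomials at
$D$ points is a nonzero polynomial in the coordinates of the points. We can
therefore choose distinct points $z_C$, $C\in\C$, which satisfy
\eqref{eq:sign} and for which none of these determinants vanishes. Every
nonzero polynomial of degree at most $t$ then vanishes at fewer than $D$ of the
points $z_C$.

\paragraph{Forming groups.}
Apply Theorem~\ref{thm:partition} to the points $z_C$, and let $f$ be the
resulting polynomial. Assign $C$ to the cell containing $z_C$, if there is one.
In each cell, form as many disjoint groups of exactly $L$ cylinders as
possible. Fewer than $D$ cylinders are assigned to no cell, and fewer than $L$
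are left over in each of the $O(t^5)$ cells. So $O(Lt^5)$ cylinders belong to
no group, with an implied constant independent of $\delta$. By \eqref{eq:t}, we
can fix $\delta$ so that this number is at most $N/2$. Then there are at least
$N/(2L)$ groups. Each cell receives $O(N/t^5)=O(L)$ cylinders, and hence
$O(1)$ groups.

\paragraph{Counting splits.}
Suppose that $c\in S$ splits a group. By \eqref{eq:sign}, the polynomial $g_c$
takes both signs in the cell of that group. The cell is connected, so it meets
$Z(g_c)$. Since $g_c$ is nonzero and has degree at most eight, this happens for
$O(t^4)$ cells. Thus each point of $S$ splits $O(t^4)=O((N/L)^{4/5})$ groups.
Comparing with Lemma~\ref{lem:split}, we obtain
$$\frac{N}{L}\cdot\frac{k^{8/5}}{\log^\gamma k}
=O\left(n\left(\frac NL\right)^{4/5}\right).$$
Hence $N/L=O(n^5k^{-8}\log^{5\gamma}k)$, and the theorem follows from
$L=O(k^{4/5})$ and $k\le n$.
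\end{proof}

\begin{corollary}\label{cor:solitary}
The number of solitary incidences between $S$ and a set of $N$ cylinders is
$$O\bigl(n^{25/36}N^{31/36}\log^\gamma n+N+n^{9/5}\bigr).$$
\end{corollary}

\begin{proof}
We may assume that $N\ge1$. Let $N_k$ be the number of $k$-rich cylinders in
the set, so that there are $\sum_{k=1}^nN_k$ solitary incidences. Put
$$K=k_0+\left\lceil\left(\frac{n^5\log^{5\gamma}n}{N}\right)^{5/36}\right\rceil.$$
We use $N_k\le N$ for $k\le K$, and Theorem~\ref{thm:rich} for $k>K$. This
gives
$$\sum_{k=1}^nN_k\le KN+O\left(\frac{n^5\log^{5\gamma}n}{K^{31/5}}+n^{9/5}\right)
=O\bigl(KN+n^{9/5}\bigr),$$
because $n^5\log^{5\gamma}n\le NK^{36/5}$. Substituting the value of $K$
completes the proof.
\end{proof}

\section{Unit-area triangles}\label{sec:unit}

Two points need attention before Corollary~\ref{cor:solitary} can be applied
to triangles. A generator may contain several points of $S$, and several pairs
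of points may define the same cylinder. Call a line \emph{heavy} if it contains
more than $n^{1/3}$ points of $S$, and \emph{light} otherwise.

We handle light generators by projecting along their direction and sorting the
projected points by multiplicity. This technique was used by Dumitrescu and
T\'oth for unit-volume tetrahedra~\cite{dt}, and for cylinders in~\cite{dst}.

\begin{lemma}\label{lem:light}
Let $\C$ be a set of $N$ cylinders. The number of non-solitary incidences
$(c,C)\in S\times\C$ for which the generator of $C$ through $c$ is light is
$$O\bigl(n^{4/5}N^{4/5}\log n+n^2+n^{1/3}N\bigr).$$
\end{lemma}

\begin{proof}
Fix a power of two $\lambda$ with $2\le\lambda\le n^{1/3}$, and consider the
lines containing at least $\lambda$ and fewer than $2\lambda$ points of $S$.
For a direction $u$, let $M_u$ be the number of these lines with direction $u$,
and let $N_u$ be the number of cylinders of $\C$ with direction $u$. Distinct
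parallel lines are disjoint, so $M_u\le n/\lambda$. By Theorem~\ref{thm:st},
$\sum_uM_u=O(n^2/\lambda^3)$. Also $\sum_uN_u=N$.

Project along $u$ onto a plane orthogonal to $u$. The $M_u$ lines become
distinct points, and the $N_u$ cylinders become distinct circles. A
point-circle incidence in this plane represents fewer than $2\lambda$
incidences in space. By Theorem~\ref{thm:circles}, the lines under
consideration account, as generators, for
\begin{equation}\label{eq:proj}
O\Bigl(\lambda\sum_u\bigl(M_u^{3/5}N_u^{4/5}+M_u+N_u\bigr)\Bigr)
\end{equation}
incidences. H\"older's inequality gives
$$\sum_uM_u^{3/5}N_u^{4/5}
\le\Bigl(\frac n\lambda\Bigr)^{2/5}\Bigl(\sum_uM_u\Bigr)^{1/5}N^{4/5}
=O\left(\frac{n^{4/5}N^{4/5}}{\lambda}\right).$$
So \eqref{eq:proj} is $O(n^{4/5}N^{4/5}+n^2/\lambda^2+\lambda N)$, and the
lemma follows by summing over $\lambda$.
\end{proof}

\begin{theorem}\label{thm:main}
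Any $n$ points in $\RR^3$ span $O(n^{29/12}\log^\gamma n)$ triangles of unit
area.
\end{theorem}

\begin{proof}
Assign every unit-area triangle to an arbitrary one of its sides. If
$\Delta abc$ is assigned to $ab$, then its \emph{base line} is the line through
$a$ and $b$, and its \emph{top line} is the parallel line through $c$. Let
$C(ab)$ be the cylinder of radius $2/|ab|$ around the base line. The vertex $c$
lies on $C(ab)$, and the top line is the generator through $c$. We divide the
triangles into two classes:
\begin{itemize}
\item $\U_1$ consists of those whose base line or top line is heavy;
\item $\U_2$ consists of those for which both lines are light.
\end{itemize}

\paragraph{Triangles in $\U_1$.}
By Theorem~\ref{thm:st}, there are $O(n)$ heavy lines, and they have
$O(n^{4/3})$ incidences with $S$. Suppose that the base line $\ell$ is heavy.
There are $O(n^{4/3})$ choices for the pair $(a,\ell)$, and at most $n$ choices
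for $c\notin\ell$. The point $b$ lies on $\ell$ at distance
$2/\mathrm{dist}(c,\ell)$ from $a$, which leaves at most two possibilities.

If the top line $\ell'$ is heavy, we choose the pair $(c,\ell')$ and then
$a\notin\ell'$. Now $b$ lies on the line through $a$ parallel to $\ell'$, at
distance $2/\mathrm{dist}(a,\ell')$ from $a$. Again there are at most two
possibilities. Hence
$$|\U_1|=O(n^{7/3}).$$

\paragraph{Multiplicities of cylinders.}
The \emph{multiplicity} of a cylinder $C$ is the number of pairs
$\{a,b\}\subset S$ with $C(ab)=C$. These pairs lie on the axis and have the
same length, so a positive multiplicity is smaller than the number of points
of $S$ on the axis. For a power of two $w$ with $1\le w\le n^{1/3}$, let $\C_w$
be the set of cylinders with a light axis and with multiplicity in $[w,2w)$.
Every cylinder $C(ab)$ with a light axis belongs to one of these sets. We claim
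that
\begin{equation}\label{eq:Cw}
|\C_w|=O(n^2/w^2).
\end{equation}

For a power of two $\mu$ with $2\le\mu\le n^{1/3}$, Theorem~\ref{thm:st} shows
that $O(n^2/\mu^3)$ lines contain at least $\mu$ and fewer than $2\mu$ points of
$S$. Together they contain $O(n^2/\mu)$ pairs of points. Summing over
$\mu\ge\max(w,2)$, we see that the axes of the cylinders in $\C_w$ contain
$O(n^2/w)$ pairs. Each pair defines one cylinder, and each cylinder of $\C_w$
is defined by at least $w$ pairs. This proves \eqref{eq:Cw}.

\paragraph{Triangles in $\U_2$.}
Let $I_w$ be the number of incidences $(c,C)\in S\times\C_w$ for which the
generator of $C$ through $c$ is light. Every triangle of $\U_2$ gives such an
incidence for some $w$, and an incidence counted by $I_w$ comes from fewer
than $2w$ triangles. Corollary~\ref{cor:solitary}, Lemma~\ref{lem:light}, and
\eqref{eq:Cw} yield
$$I_w=O\left(\frac{n^{29/12}\log^\gamma n}{w^{31/18}}
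+\frac{n^{12/5}\log n}{w^{8/5}}+\frac{n^{7/3}}{w^2}+n^2\right).$$
Multiply by $2w$ and sum over the powers of two $w\le n^{1/3}$. The first three
terms give convergent geometric series, and the last one gives $O(n^{7/3})$.
Therefore
$$|\U_2|\le\sum_w2w\,I_w
=O\bigl(n^{29/12}\log^\gamma n+n^{12/5}\log n+n^{7/3}\bigr).$$
Since $7/3<12/5<29/12$, we conclude that
$|\U_1|+|\U_2|=O(n^{29/12}\log^\gamma n)$.
\end{proof}

The exponent $29/12$ comes from the solitary incidences alone; the proof
bounds the number of all other triangles by $O(n^{12/5}\log n)$. Any increase
of the exponent $36/5$ in Theorem~\ref{thm:rich} would therefore improve
Theorem~\ref{thm:main} further. We have no reason to think that either exponent
is best possible.

\end{document}
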